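\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Mo}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dd}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{Recovering Gromov--Witten invariants from a single genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In \cite{L}, X.~Liu expressed the genus-2 generating function of a manifold with semisimple quantum cohomology through the idempotents of the quantum product, and deduced the genus-2 Virasoro constraints. Teleman \cite{T} later proved Givental's formula \cite{Gi2} for such manifolds in every genus. A proof of the Virasoro conjecture for all smooth projective varieties has recently been announced in \cite{LW}; it is not used here. These results, like the universal equations studied in \cite{JW}, are used to pass from lower genus to higher genus. In this paper we go the other way. We show that the invariants of any one genus determine those of all lower genera, even after finitely many degrees have been discarded. Semisimplicity is not needed for this: one suitable idempotent is enough.

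Let $M$ be a compact connected symplectic manifold of real dimension $2d>0$, with symplectic class $\omega$. As in \cite{L}, we assume $H^{\rm odd}(M;\C)=0$. A second manifold $M'$ has the {\it same classical data} as $M$ if we are given an isomorphism of graded cohomology rings which preserves the integral over the fundamental class, the Chern classes, the symplectic class and the integral lattice in $H^2$. The two Gromov--Witten theories can then be compared term by term, and they agree in degree $0$.

An idempotent $e\ne0$ of the big quantum product $\circ$ is {\it simple} if multiplication by $e$ has rank one. In Section~\ref{sec:idem} we define when a simple idempotent is {\it faithful}. This is a genus-0 condition, which says roughly that the descendants of the point class detect $e$. If the quantum cohomology is semisimple, every simple idempotent is faithful. Our first main result is the following.

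\begin{thm}\label{thm:main}
Suppose that $M$ has a faithful simple idempotent and that $M'$ has the same classical data. Fix $g\ge1$. If the genus-$g$ descendant invariants of $M$ and $M'$ agree in all but finitely many degrees, then the descendant invariants of $M$ and $M'$ agree in every degree and in every genus $h\le g$.
\end{thm}

Nothing is assumed about the quantum cohomology of $M'$. It follows that any infinite set of genera determines the whole theory of $M$. In the appendix we give a criterion for faithfulness in terms of the quantum period of a Fano manifold. It applies to all Fano complete intersections in projective space of even dimension at least $4$ and index at least $2$. Those with an off-diagonal Hodge number, such as the cubic fourfold, are not semisimple \cite{HMT}.

In the semisimple case much less data is needed, and it determines the higher genera too. This is our second main result.

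\begin{thm}\label{thm:ss}
Suppose that $M$ has semisimple quantum cohomology and that $M'$ has the same classical data. Fix $g\ge1$ and one nonzero class $\alpha\in H^*(M;\C)$. Suppose that, for all but finitely many degrees $\beta$, the invariants
\[
\langle \tau_k(\alpha)\,\tau_0(v_1)\cdots\tau_0(v_n)\rangle_{g,\beta},
\qquad k,n\ge0,\quad v_i\in H^*(M;\C),
\]
of $M$ and $M'$ agree. Then all descendant invariants of $M$ and $M'$ agree, in every genus and every degree.
\end{thm}

The closest precedents are the genus-1 formula of Dijkgraaf and Witten \cite{DW} and the $(3g-2)$-property of \cite{EX} and \cite{DZ}. They show that the dependence of the genus-$g$ generating function on the highest descendants is governed by genus $0$, and we use this to recover one idempotent. To reach the intermediate genera we split this idempotent off the theory, by Teleman's method \cite{T}. We then place genus $g-h$ on the split summand, at the maximal descendant level, and use it to probe the genus-$h$ invariants of the remaining summand.

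We do not solve the harder problem of computing higher genus invariants from lower genus ones when the quantum cohomology is not semisimple. We also do not know whether every Fano manifold without odd cohomology has a faithful simple idempotent.

\section{Simple idempotents and the quantum connection}\label{sec:idem}

Let $V=H^*(M;\C)$, with intersection form $\eta$, homogeneous basis $\gamma_1=1,\gamma_2,\dots,\gamma_N$, dual basis $\gamma^a$ and point class $\pt$. The operator $\deg$ multiplies $H^{2k}$ by $k$. Degrees $\beta$ lie in $H_2(M;\mathbb Z)$ modulo torsion.

Let $\cO$ be the ring of sums $\sum_\beta f_\beta\,q^\beta$ with $f_\beta\in\C[t^1,\dots,t^N]$, where $\beta=0$ or $\omega(\beta)>0$, and where only finitely many terms lie below any bound on $\omega(\beta)$. The symbol $q^\beta$ stands for the Novikov monomial times $e^{t(\beta)}$, with $t=\sum t^a\gamma_a$. Accordingly
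\[
\partial_a(fq^\beta)=\Big(\frac{\partial f}{\partial t^a}+\gamma_a(\beta)f\Big)q^\beta ,
\]
where $\gamma_a(\beta)=0$ unless $\gamma_a\in H^2$. Choose a translation invariant total order on degrees which refines the order by $\omega$. Comparing lowest terms shows that $\cO$ is a domain. Let $K$ be the algebraic closure of its fraction field, and put $V_K=V\otimes K$. For $v=\sum v^a\gamma_a\in V_K$ write $\partial_v=\sum v^a\partial_a$.

\begin{lem}\label{lem:const}
(a) An element of $K$ killed by all $\partial_a$ lies in $\C$.

(b) If $f\in\cO$ and $\partial_\omega f=0$, then $f_\beta=0$ for all $\beta\ne0$.
\end{lem}
\pf Let $f/f'\ne0$ be killed by all $\partial_a$. Then so is the ratio of the lowest terms of $f$ and $f'$. This forces the two lowest degrees to be equal and the ratio to be some $c\in\C$. Applying this to $(f-cf')/f'$ gives $f=cf'$. A constant of $K$ is algebraic over the constants of the fraction field, which proves (a). For (b), $\partial_\omega$ acts on $f_\beta$ as $\omega(\beta)$ plus a locally nilpotent operator.
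\eop

For $a_i\in V[z]$, let $\dd{a_1,\dots,a_n}_g$ be the genus-$g$ descendant correlation function at the point $t$ of the small phase space, where $z^kv$ stands for $\tau_k(v)$. It lies in $\cO$ by the string, divisor and dimension axioms. Let
\[
\Omega_{g,n}:V_K^{\otimes n}\to H^*(\Mb_{g,n};K)
\]
be the Gromov--Witten classes at $t$ \cite{KM1}. The quantum product is given by $\eta(u\circ v,w)=\Omega_{0,3}(u,v,w)$. Idempotents and semisimplicity always refer to the algebra $(V_K,\circ)$.

We allow arguments $a_i\in V_K[[z]]$ in $\Omega_{g,n}$, replacing $z$ in the $i$-th argument by $\psi_i$. The {\it ancestor correlators} are $\langle a_1,\dots,a_n\rangle_g=\int\Omega_{g,n}(a_1,\dots,a_n)$. Let $[\,\cdot\,]_+$ delete negative powers of $z$, and put
\[
\nabla_v=\partial_v+z^{-1}v\circ,\qquad \nabla_v^+a=\partial_va-[z^{-1}v\circ a]_+ .
\]
The connection $\nabla$ is flat. If $\pi$ forgets the last point, the comparison of $\psi_i$ with $\pi^*\psi_i$ gives
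\begin{equation}\label{eq:der}
\partial_v\big(\Omega_{g,n}(a_1,\dots,a_n)\big)
=\pi_*\Omega_{g,n+1}(a_1,\dots,a_n,v)+\sum_i\Omega_{g,n}(\dots,\nabla_v^+a_i,\dots).
\end{equation}

Define $S=1+O(z^{-1})$ by $\eta(Su,v)=\eta(u,v)+\sum_k\dd{z^ku,v}_0z^{-k-1}$, and let $S^*$ be its adjoint for $\eta$. We need three standard facts (cf.\ \cite{KM2}, \cite{Gi2}). First, $(S^*)^{-1}=S(-z)$. Second, $\partial_v(S^*w)=S^*\nabla_vw$. Third, for $2g-2+n>0$,
\begin{equation}\label{eq:anc}
\dd{a_1,\dots,a_n}_g=\langle[Sa_1]_+,\dots,[Sa_n]_+\rangle_g .
\end{equation}

Put $(w,a)=\operatorname{Res}\,\eta(w(z),a(z))\,dz$, the coefficient of $z^{-1}$. For $g\ge1$ and a list $b$ of elements of $V[z]$, define $J_b\in z^{-1}V_K[[z^{-1}]]$ by $(J_b,a)=\dd{a,b}_g$. By (\ref{eq:anc}),
\begin{equation}\label{eq:J}
J_b=S^*w_b\qquad\text{with } w_b\in z^{-1}V_K[z^{-1}].
\end{equation}
The part of $J_b$ of a fixed degree $\beta$ is a polynomial in $z^{-1}$ at $t^1=0$, by the dimension axiom. By the string equation it lies in $e^{t^1/z}V_K[z^{-1}]$.

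Now fix a simple idempotent $e$, and define a character $\chi$ by $v\circ e=\chi(v)e$. The decomposition $V_K=Ke\oplus(1-e)\circ V_K$ is orthogonal. Hence $\theta=\eta(e,e)$ is nonzero and $\chi=\eta(e,\cdot)/\theta$. We write $V_K(z)=V\otimes K(z)$, and expand its elements at $z=0$ or at $z=\infty$ as needed. The next lemma is the usual formal decomposition of the quantum connection, in a form which only involves $\nabla_e$.

\begin{lem}\label{lem:Pi}
There is a $K[[z]]$-linear projector $\Pi=e\circ{}+O(z)$ on $V_K[[z]]$ which commutes with every $\nabla_v$. It is the $z$-adic limit of $p_m(z\nabla_e)$ for universal polynomials $p_m\in\mathbb Z[x]$. If $w\in V_K((z))$ and $\Pi w=w$, then
\begin{equation}\label{eq:char}
z\nabla_vw\in\big(\chi(v)+zK[[z]]\big)w .
\end{equation}
\end{lem}
\pf The operator $D=z\nabla_e$ commutes with $z$, and $D^2\equiv D$ modulo $z$. Take $p_m$ with $x^m\mid p_m$ and $(x-1)^m\mid p_m-1$. Then $p_m(D)$ converges to an additive projector $\Pi$. Its image is $\{w:(D-1)^mw\to0\}$ and its kernel is $\{w:D^mw\to0\}$. Let $X$ be multiplication by an element of $K$, or let $X=z\nabla_v$. By flatness, $\operatorname{ad}_D^m(X)$ is divisible by $z^m$. So $X$ preserves both the image and the kernel. The image has rank one and reduces to $Ke$ modulo $z$, which gives (\ref{eq:char}).
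\eop

The space
\[
\cN=\{w\in V_K(z):\Pi w=0\}
\]
is invariant under $\nabla$. We call $e$ {\it faithful} if the flat section $S(-z)\pt$ is not a $K((z^{-1}))$-linear combination of elements of $\cN$. This will be used through the following lemma.

\begin{lem}\label{lem:omega}
Let $e$ be faithful. If $w\in\cN$ has the expansion $w=z^mv+O(z^{m-1})$ at infinity, then $\eta(v,\omega)=0$. In particular $(w,\omega)=0$ for every $w\in\cN\cap z^{-1}V_K[z^{-1}]$.
\end{lem}
\pf Let $\ell$ be the derivation which differentiates the polynomials $f_\beta$ in the direction $\omega$ and kills every $q^\beta$. Let $\mathsf g$ be the derivation which gives $t^a$ the weight $1-\deg\gamma_a$ and gives $q^\beta$ the weight $c_1(\beta)$. Put $\mathsf G=\mathsf g+z\partial_z+\deg$. By the divisor and dimension axioms, $\ell$ and $\mathsf G$ are derivations of $\circ$, and
\[
[\ell,S^*]=z^{-1}\omega\cup S^*,\qquad[\mathsf G,S^*]=0 .
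\]
Also $[\ell,z\nabla_v]=z\nabla_{\ell v}$ and $[\mathsf G,z\nabla_v]=z\nabla_{\mathsf Gv}$. Derivations kill idempotents. Hence $\ell$ and $\mathsf G$ commute with $\Pi$ and preserve $\cN$.

Let $\mathcal I$ be the $K((z^{-1}))$-span of $S^*\cN$. It is preserved by all $\partial_a$, by $\mathsf G$, and by $\ell-z^{-1}\omega\cup$. Thus $z^{\deg}\mathcal I$ is preserved by all $\partial_a$ and by $\mathsf g+z\partial_z$. Its reduced echelon basis is killed by these derivations, and so has entries in $\C$. Therefore $\mathcal I$ is spanned by $z^{-\deg}I$ for a subspace $I\subset V$, and $\omega\cup I\subset I$. Faithfulness says that $\pt\notin I$.

Choose a basis $x_j$ of $I$ whose components of lowest degree are linearly independent. The vector $v$ is the coefficient of $z^m$ in $S^*w$, so it is a $K$-linear combination of these components. If one of them paired nontrivially with $\omega$, it would lie in $H^{2d-2}$. Then $\omega\cup x_j$ would be a nonzero multiple of $\pt$, which is impossible.
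\eop

\begin{lem}\label{lem:stable}
A finite dimensional $K$-subspace $W\subset V_K(z)$ with $\nabla_eW\subset W$ is contained in $\cN$.
\end{lem}
\pf The space $\Pi W$ is finite dimensional, so its elements have poles of bounded order at $z=0$. It is preserved by $\nabla_e$. By (\ref{eq:char}), $\nabla_e$ lowers the order of each nonzero element by exactly one. So $\Pi W=0$.
\eop

\begin{lem}\label{lem:eig}
Let $\partial_a+z^{-1}B_a$ be a flat connection on $K(z)^r$, where the $B_a$ are matrices over $K$. Let $x\in K(z)^r$ and $w\in V_K(z)$, with $\Pi w\ne0$. Suppose that every differential operator with coefficients in $K(z)$ which kills $x$ also kills $w$. Then $(\chi(\gamma_a))_a$ is a joint eigenvalue of the $B_a$. Moreover $(\chi(\gamma_a))_a\ne(\delta_{a1})_a$.
\end{lem}
\pf Let $\mathcal X\subset K((z))^r$ be the span of the covariant derivatives of $x$. By hypothesis, $x\mapsto\Pi w$ extends to a horizontal surjection from $\mathcal X$ onto the line $\Pi V_K((z))$. Let $L=\mathcal X\cap K[[z]]^r$, and let $L'$ be its image. The commuting operators $z\nabla_{\gamma_a}$ act on $L/zL\subset K^r$ by $B_a$. By (\ref{eq:char}), they act on its nonzero quotient $L'/zL'$ by $\chi(\gamma_a)$. This proves the first assertion. If $\chi(\gamma_a)=\delta_{a1}$ for all $a$, then $e=\theta\,\pt$, which contradicts $\eta(e,e)\ne0$.
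\eop

\begin{prop}\label{prop:irr}
If the quantum cohomology is semisimple, then $V_K(z)$ has no nonzero proper $\nabla$-invariant subspace. In particular $\cN=0$, and every simple idempotent is faithful.
\end{prop}
\pf Let $e_1,\dots,e_N$ be the simple idempotents. Their projectors $\Pi_i$ commute. They are orthogonal modulo $z$, so they are orthogonal and sum to $1$. Let $\mathcal B$ be an invariant subspace. Its span over $K((z))$ is preserved by each $\Pi_i$, and so is the sum of the lines $\im\Pi_i$ for $i$ in some set $I$.

The orthogonal complement of $\mathcal B$ for $\eta(a(-z),b(z))$ is also invariant. No line $\im\Pi_i$ is isotropic, so this complement corresponds to the complement of $I$. Hence $P=\sum_{i\in I}\Pi_i$ is a rational function of $z$. It satisfies $z\partial_aP=[P,\gamma_a\circ]$.

By this equation, $\partial_a$ does not raise the order of a pole $z_0\ne0$ of $P$. So $\partial_az_0=0$ for all $a$, and $z_0\in\C$. Also $S^*P(S^*)^{-1}$, expanded at infinity, is killed by all $\partial_a$. So the expansion of $P$ at infinity has coefficients in $\cO$. After clearing denominators by a complex polynomial with constant term $1$, we see that $P(0)$ has entries in $\cO$. Thus $\sum_{i\in I}e_i\in V\otimes\cO$.

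Set $t=0$ and $q^\beta=0$ for $\beta\ne0$. This sum becomes an idempotent of the cup product, which is $0$ or $1$. The trace $|I|$ of multiplication by it is therefore $0$ or $N$.
\eop

\section{Splitting off a simple idempotent}

In this section a {\it field theory} is a system of symmetric classes $\Lambda_{g,n}:V_K^{\otimes n}\to H^{\rm even}(\Mb_{g,n};K)$, $n\ge1$, which satisfies the two gluing axioms for $\eta$. No unit axiom is imposed. It is {\it split} if it vanishes whenever one argument is $e$ and another lies in $e^\perp$.

Givental's group consists of the series $R(z)=1+O(z)$ with $R^*(-z)R(z)=1$. It acts on field theories and preserves their parts of degree zero \cite[Section 2]{PPZ}. The class $(R\Lambda)_{g,n}$ is a sum over stable graphs, each weighted by the inverse of the order of its automorphism group. One places $\Lambda$ at the vertices, $R^{-1}(\psi_i)$ on the legs, and
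\begin{equation}\label{eq:edge}
\frac{\sum_a\gamma_a\otimes\gamma^a-\sum_aR^{-1}(\psi')\gamma_a\otimes R^{-1}(\psi'')\gamma^a}{\psi'+\psi''}
\end{equation}
on the edges. The proof of the next proposition is Teleman's argument \cite{T}, applied to one idempotent.

\begin{prop}\label{prop:split}
There is an element $R$ of Givental's group such that $R^{-1}\Omega$ is split.
\end{prop}
\pf Let $\Mo^1_{g,n}$ parametrize smooth curves with $n$ marked points and one more point $y$ carrying a nonzero tangent vector. We use homological stability \cite{H}, \cite{Lo}. It says that, in any given range of degrees and for $g$ large, $H^*(\Mo^1_{g,n})=H_\infty[\psi_1,\dots,\psi_n]$. Here $H_\infty$ is the stable cohomology of $\Mo^1_{g,0}$.

Let $A_{g,n}(v_1,\dots,v_n)$ be the pullback of $\theta^{g-1}\Omega_{g,n+1}(v_1,\dots,v_n,e)$ to $\Mo^1_{g,n}$. Gluing two surfaces to a pair of pants gives a map
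\[
\Mo^1_{g,n}\times\Mo^1_{g',n'}\to\Mo^1_{g+g',n+n'} .
\]
Since $\Omega_{0,3}(u,v,e)=\theta\chi(u)\chi(v)$, it pulls $A_{g+g',n+n'}$ back to $A_{g,n}\times A_{g',n'}$. Taking a fixed torus in the second factor, we see that the $A_{g,n}$ are restrictions of stable classes $A_n$. Now take $n'=1$, and set the elements of positive degree in the second copy of $H_\infty$ equal to zero. This gives
\begin{equation}\label{eq:A}
A_n(v_1,\dots,v_n)=A_0\prod_i\phi(\psi_i)(v_i)
\end{equation}
for a series of covectors $\phi(z)=\chi+O(z)$. The constant term of $A_0$ is $1$.

Up to a unit of $K[[z]]$, we can write $\phi(z)$ as $\eta(\Psi(-z),\cdot)$, with $\Psi(0)=e$ and $\eta(\Psi(-z),\Psi(z))=\theta$. The Gram--Schmidt process gives $R$ in Givental's group with $Re=\Psi$. Put $\Lambda=R^{-1}\Omega$. The cotangent class at $y$ is zero. So (\ref{eq:A}) holds for $\Lambda$ as well, with $\phi(z)$ replaced by $\phi(z)R(z)=f(z)\chi$, where $f(0)=1$.

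We prove that $\Lambda_{g,n+1}(v_1,\dots,v_n,e)=0$ for $v_1\in e^\perp$, by induction on $c=2g-1+n$. Let $D=2\dim_\C\Mb_{g,n+1}$, and take $G$ very large. Let $Y$ parametrize stable curves of genus $G+g$ with $n$ marked points and a further point $y$ with a nonzero tangent vector. Call the irreducible component containing $y$ {\it special}. The {\it weight} of a component is $2\gamma-2+k$, where its normalization has genus $\gamma$ and $k$ special points. Let $U\subset Y$ be the open set where the special component has geometric genus at least $G$, and the other components have total weight less than $c$.

Stratify $U$ by the topological type of the special component, together with the arithmetic genus, markings and attaching nodes of each connected piece of its complement. Each stratum is a finite quotient of a product $\Mo^1_{\gamma,k}\times\prod_j\Mb_{g_j,n_j}$, with $\gamma\ge G$ and with $k$ bounded independently of $G$. Its normal Euler class is $\prod(-\psi'-\psi'')$, taken over the nodes on the special component. Each factor is, up to sign, monic in a cotangent class of $\Mo^1_{\gamma,k}$. By stability, multiplication by the Euler class is injective in degrees at most $D$. The Gysin sequences then show that a class of degree at most $D$ on $U$ is zero if it is zero on each stratum.

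Let $\xi$ be the pullback of $\Lambda_{G+g,n+1}(v_1,\dots,v_n,e)$ to $Y$. It vanishes on each stratum of $U$. Indeed, if the first marking is on the special component, this follows from (\ref{eq:A}). Otherwise (\ref{eq:A}) shows that the piece containing it receives the argument $e$ at an attaching node, and the induction hypothesis applies. So $\xi$ vanishes on $U$ in degrees at most $D$.

Let $Z=\Mo^1_{G,1}\times\Mb_{g,n+1}\subset Y$. The set $U\cup Z$ is open, and $Z$ is a smooth closed divisor in it. Hence, in degrees at most $D$, the class
\[
\xi|_Z=\theta^{-G}A_0\,f(\psi')\times\Lambda_{g,n+1}(v_1,\dots,v_n,e)
\]
is divisible by $\psi'+\psi_{n+1}$. Substitute $\psi'=-\psi_{n+1}$, and set the elements of positive degree in $H_\infty$ equal to zero. Since $f(-\psi_{n+1})$ is invertible, $\Lambda_{g,n+1}(v_1,\dots,v_n,e)=0$.
\eop

From now on a prime denotes the corresponding object for $M'$.

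\begin{prop}\label{prop:same}
Suppose that $M$ and $M'$ have the same classical data and the same quantum product. If $\Lambda=R^{-1}\Omega$ is split, then so is $\Lambda'=R^{-1}\Omega'$, and
\[
\Lambda'_{g,n}(e,\dots,e)=\Lambda_{g,n}(e,\dots,e)\qquad\text{for all } g,n.
\]
\end{prop}
\pf The genus-0 classes of $M$ and $M'$ agree, since they are determined by the quantum product \cite{KM1}. By Proposition~\ref{prop:split} for $M'$, we have $\Lambda'=Q\widetilde\Lambda$ with $\widetilde\Lambda$ split and $Q$ in Givental's group. We claim that $Q$ is block diagonal for $Ke\oplus e^\perp$.

If not, absorb the exponential of the block diagonal part of $\log Q$ into $\widetilde\Lambda$. Then $Q=1+Q_kz^k+O(z^{k+1})$ with $Q_k\ne0$ off-diagonal. For $v\in e^\perp$, the part of $\Lambda'_{0,k+3}(v,e,\dots,e)$ in $H^{2k}$ is $-\eta(Q_kv,e)\psi_1^k$. This is because every other term has a vertex carrying both $v$ and $e$. But $\Lambda'$ equals $\Lambda$ in genus $0$, so $\eta(Q_kv,e)=0$. As $Q_k^*=\pm Q_k$, we get $Q_k=0$, a contradiction. So $Q$ is block diagonal and $\Lambda'$ is split.

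The $e$-parts of $\Lambda$ and $\Lambda'$ are field theories of rank one. Teleman proved the conjecture of Manin and Zograf on such theories \cite[Section 8]{T}: if the part of degree zero is nonzero, the theory is that part multiplied by $\exp(\sum_ja_j\kappa_j+\sum_kc_k{\rm ch}_{2k-1}(\mathbb E))$. Here $\mathbb E$ is the Hodge bundle. Genus $0$ determines the $a_j$. Therefore
\[
\Lambda'_{g,n}(e,\dots,e)=C\,\Lambda_{g,n}(e,\dots,e),\qquad
C=\exp\sum_kc_k{\rm ch}_{2k-1}(\mathbb E),
\]
for some $c_k\in K$.

Put $\Psi=Re$. On $\Mo_{g,2}$ the class $\Omega_{g,2}(\Psi,\Psi)=\Lambda_{g,2}(e,e)$ is invertible, and $\Omega'_{g,2}(\Psi,\Psi)$ is $C$ times it. Apply (\ref{eq:der}) to these two classes, restrict to $\Mo_{g,2}$, and expand the right hand sides as graph sums. Each graph has one vertex of genus $g$ and at most one rational tail, which carries the forgotten point and one of the two others. In every term, at least one unchanged argument $\Psi$ lies on the vertex of genus $g$. So this vertex is evaluated in the $e$-part, and the term for $M'$ is $C$ times the term for $M$. It follows that $\partial_vC=0$ on $\Mo_{g,2}$ for all $v$. The classes ${\rm ch}_{2k-1}(\mathbb E)$ are nonzero in stable cohomology \cite{Mi}, so $c_k\in\C$.

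Finally, on $\Mo^1_{g,0}$ we have $\Omega'_{g,1}(e)=C\,\Omega_{g,1}(e)$, and both sides are invertible. Let $\deg$ also denote half the cohomological degree on the moduli space. By the dimension axiom and $\mathsf Ge=0$, both $\Omega_{g,1}(e)$ and $\Omega'_{g,1}(e)$ have weight $d(g-1)$ for $\mathsf g+\deg$. Since $\mathsf gC=0$, this gives $(2k-1)c_k=0$. So $C=1$.
\eop

\section{From genus $g$ to the other genera}

We now prove the two theorems. Until Section~\ref{sec:ss} we assume the hypotheses of Theorem~\ref{thm:main}, and $e$ is a faithful simple idempotent for $M$.

\subsection{Recovering the quantum product}\label{sec:g0}

Write $J=S^*w$ and $J'=S'^*w'$ for the series (\ref{eq:J}) with the empty list. The pole of $w$ has order at most $3g-1$, and
\[
(w,z^{3g-2}e)=\theta^{1-g}\int_{\Mb_{g,1}}\psi_1^{3g-2}=\frac{\theta^{1-g}}{24^gg!}\ne0 .
\]
So $\Pi w\ne0$. By hypothesis,
\[
S^*w=S'^*w'+e^{t^1/z}p\qquad\text{with } p\in V_K[z^{-1}].
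\]
Apply Lemma~\ref{lem:eig} with $x=(w',p)$ and $B_a=(\gamma_a\circ')\oplus\delta_{a1}{\rm Id}$. It shows that $\chi$ is a character of $\circ'$. Hence
\[
\eta(v\circ'e,u)=\eta(e,v\circ'u)=\theta\chi(v)\chi(u)=\eta(\chi(v)e,u).
\]
Thus the operators $e\circ'$ and $e\circ$ are equal. So $\nabla'_e=\nabla_e$, and $\Pi'=\Pi$ by Lemma~\ref{lem:Pi}.

For $u\in V$, let $X_u=(u\circ')-(u\circ)=z(\nabla'_u-\nabla_u)$. This matrix over $K$ commutes with $\Pi$. It acts on the line $\im\Pi$ by one of its eigenvalues, which lies in $K$. Setting $z=0$ shows that this eigenvalue is zero. So $X_uv\in\cN$ for all $v\in V$. Lemma~\ref{lem:omega} gives
\[
\partial_\omega\big(\dd{u,v}_0'-\dd{u,v}_0\big)=\eta(X_uv,\omega)=0 .
\]
By Lemma~\ref{lem:const}(b) and the equality in degree $0$, we get $\dd{u,v}'_0=\dd{u,v}_0$. Therefore $\circ'=\circ$.

It follows that the genus-0 classes agree. Also $S'=S$, since $S^{-1}S'$ is constant and its degree $0$ part is $1$. By (\ref{eq:anc}), the genus-0 descendant correlation functions with at least three arguments agree. The remaining ones agree by Lemma~\ref{lem:const}(b).

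\subsection{Removing the exceptional degrees}\label{sec:exc}

For each list $b$ we now have
\[
J_b-J'_b=S^*(w_b-w_b')\in e^{t^1/z}V_K[z^{-1}] .
\]
Lemma~\ref{lem:eig}, with $B_a=\delta_{a1}{\rm Id}$, shows that $w_b-w_b'\in\cN$. By Lemma~\ref{lem:omega},
\[
\partial_\omega\big(\dd{b}_g-\dd{b}_g'\big)=(J_b-J_b',\omega)=(w_b-w_b',\omega)=0 .
\]
So the genus-$g$ descendant invariants agree in all degrees. The map $a\mapsto[Sa]_+$ is bijective on $V_K[z]$. Hence the genus-$g$ ancestor correlators agree as well.

\subsection{Recovering the intermediate genera}\label{sec:mid}

Suppose that the ancestor correlators of $M$ and $M'$ with at least one argument differ in some genus. Let $h\ge1$ be the smallest such genus, and let
\[
\delta(a_1,\dots,a_n)=\langle a_1,\dots,a_n\rangle_h-\langle a_1,\dots,a_n\rangle'_h .
\]
For $n=0$, let $\delta$ be the difference of the genus-$h$ potentials on the small phase space. Integrating (\ref{eq:der}) gives, for all $n\ge0$,
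\begin{equation}\label{eq:ddelta}
\partial_v\big(\delta(a_1,\dots,a_n)\big)=\delta(v,a_1,\dots,a_n)+\sum_i\delta(\dots,\nabla_v^+a_i,\dots).
\end{equation}
In this subsection $b$ always denotes a list, possibly empty, of elements of $zV_K[[z]]$. Define
\[
\cK=\{a\in V_K[[z]]:\delta(a,b)=0\text{ for all } b\}.
\]
For dimension reasons $\cK$ contains $z^{3h-1}V_K[[z]]$.

\begin{lem}\label{lem:notin}
The class $\omega$ does not lie in $\cK$.
\end{lem}
\pf Suppose that it does. We show that $\delta=0$, by induction on the number $n$ of arguments. If $n\ge1$, the case $n-1$ and (\ref{eq:ddelta}) show that $\delta$ vanishes on $n$ arguments whenever one of them lies in $V_K$. So it remains, for each $n\ge0$, to treat $b=(z^{k_1}\gamma_{a_1},\dots,z^{k_n}\gamma_{a_n})$ with all $k_i\ge1$. Take $v=\omega$ in (\ref{eq:ddelta}). The first term on the right vanishes by assumption. The others vanish by induction on $\sum k_i$. Thus $\delta(b)\in\cO$ is killed by $\partial_\omega$, and it has no term of degree $0$. So it is zero. This contradicts the choice of $h$.
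\eop

Write $\Omega=R\Lambda$ and $\Omega'=R\Lambda'$ as in Proposition~\ref{prop:same}. The graph sums for $R^{-1}$ show that the correlators of $\Lambda$ and $\Lambda'$ agree in genus less than $h$. Let $\lambda$ be their difference in genus $h$. By Proposition~\ref{prop:same}, $\lambda$ vanishes if one of its arguments lies in $K[[z]]e$.

We will repeatedly use the following consequence of $\dim\Mb_{0,n}=n-3$.
\begin{quote}
$(*)$ A vertex of genus $0$ contributes zero to a graph sum for a correlator, unless it has at least three half-edges or legs other than the legs whose arguments are divisible by $z$.
\end{quote}
The graphs which contribute to $\delta$ are trees with one vertex of genus $h$, evaluated by $\lambda$. By $(*)$,
\begin{equation}\label{eq:one}
\delta(a,b)=\lambda(R^{-1}a,R^{-1}b).
\end{equation}
Define $\rho\in V_K[[z]]$ by $R^{-1}e=e-z\rho$. If we set $\psi'=0$ in the edge term (\ref{eq:edge}) and pair its first factor with $e$, we obtain $\rho(\psi'')$. The next lemma is where the equality in genus $g$ is used.

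\begin{lem}\label{lem:probe}
If $h<g$, then $\lambda(\rho,b)=0$ for all $b$.
\end{lem}
\pf We may assume that the entries of $b$ lie in $z\,e^\perp[[z]]$. Put $r=g-h\ge1$. By Section~\ref{sec:exc}, the correlator $\langle z^{3r-1}Re,Rb\rangle_g$ is the same for $M$ and $M'$. Expand both as graph sums. Since the theories are split, each vertex is evaluated either in the $e$-part or in the $e^\perp$-part. A graph contributes to the difference only if it has an $e^\perp$-vertex of genus at least $h$.

The first leg lies on an $e$-vertex $v_0$, which carries no other legs. Let $v_0$ have genus $g_0$ and $m$ half-edges. For a nonzero contribution we need
\begin{equation}\label{eq:dim}
3g_0-2+m\ge3r-1 .
\end{equation}
By $(*)$, every other vertex of genus $0$ has at least three half-edges.

Consider a connected component of the graph with $v_0$ removed. Let $\gamma$ be its arithmetic genus, and let $k$ be the number of edges joining it to $v_0$. It contributes $\gamma+k-1$ to $g$. Either $\gamma\ge1$ or $k\ge3$, so $3(\gamma+k-1)>k$. A loop at $v_0$ contributes $1$ to $g$ and $2$ to $m$. For a component containing a vertex of genus at least $h$, we have $3(\gamma+k-1)\ge3h+k-1$, with equality only if $\gamma=h$ and $k=1$. Adding these contributions gives
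\[
3g\ge3g_0+3h+m-1 .
\]
This is the reverse of (\ref{eq:dim}), so equality holds throughout. Hence $m=1$, $g_0=r$, and the graph is a tree with one more vertex of positive genus. Vertices of genus $0$ would have valence at least three and force a third leaf. So the graph is a single edge from $v_0$ to a vertex of genus $h$.

The class $\psi_1^{3r-1}$ has top degree on $\Mb_{r,2}$, and its integral is $1/(24^rr!)$. The difference of the two correlators is therefore
\[
\frac{\theta^{-r}}{24^rr!}\,\lambda(\rho,b),
\]
and this must be zero.
\eop

\begin{lem}\label{lem:K}
If $h<g$, then $\nabla_e^+\cK\subset\cK$.
\end{lem}
\pf Let $a\in\cK$. We first show that $\delta(e,a,b)=0$ for all $b$. By $(*)$, only two kinds of graphs contribute.

The first is the graph with one vertex. By (\ref{eq:one}), it gives
\[
\lambda(e-z\rho,R^{-1}a,R^{-1}b)=-\lambda(z\rho,R^{-1}a,R^{-1}b)=-\delta(a,zR\rho,b)=0 .
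\]
A graph of the second kind has one vertex of genus $0$. This vertex carries the legs $e$ and $a$, one half-edge, and some of the legs $b$. The legs $b$ use up the whole dimension of its moduli space. So only constant terms matter at the other three points, and the vertex pairs the half-edge with a multiple of $e$. The vertex of genus $h$ then receives a multiple of $\rho$ together with the remaining legs $R^{-1}b$. It gives zero by Lemma~\ref{lem:probe}.

Now apply $\partial_e$ to the identity $\delta(a,b)=0$. For each entry $b_i$ of $b$ we have $\nabla_e^+b_i\in Ke+zV_K[[z]]$. So every term on the right of (\ref{eq:ddelta}) is known to vanish, except $\delta(\nabla_e^+a,b)$. This term therefore vanishes too.
\eop

\noindent{\bf Proof of Theorem~\ref{thm:main}}: Suppose that $h<g$. Let
\[
W=\{w\in z^{-1}V_K[z^{-1}]:(w,a)=0\text{ for all } a\in\cK\}.
\]
Since $\cK\supset z^{3h-1}V_K[[z]]$, the space $W$ is finite dimensional and $\cK$ is its annihilator. For $w\in z^{-1}V_K[z^{-1}]$ we have
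\[
\partial_e(w,a)=(\nabla_ew,a)+(w,\nabla_e^+a).
\]
So $\nabla_eW\subset W$ by Lemma~\ref{lem:K}. By Lemma~\ref{lem:stable}, $W\subset\cN$. By Lemma~\ref{lem:omega}, $(w,\omega)=0$ for all $w\in W$. Hence $\omega\in\cK$, which contradicts Lemma~\ref{lem:notin}.

Thus the ancestor correlators with at least one argument agree in all genera up to $g$. Equation (\ref{eq:anc}) gives the same for descendants. The invariants with no insertions agree by Lemma~\ref{lem:const}(b).
\eop

\subsection{The semisimple case}\label{sec:ss}

\noindent{\bf Proof of Theorem~\ref{thm:ss}}: The map $\sigma:V_K(z)\to K((z^{-1}))$ given by $\sigma(x)=\eta(S^*x,\alpha)$ is nonzero, and $\sigma\nabla_v=\partial_v\sigma$. By Proposition~\ref{prop:irr} it is injective. With $w$ and $w'$ as in Section~\ref{sec:g0}, the hypothesis says that
\[
\sigma(w)=\eta(S'^*w',\alpha)+e^{t^1/z}p\qquad\text{with } p\in K[z^{-1}].
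\]
So a differential operator which kills $(w',p)$ kills $\sigma(w)$, and hence kills $w$. Every simple idempotent of $M$ is faithful. The argument of Section~\ref{sec:g0} now applies, and shows that $M$ and $M'$ have the same genus-0 theory.

Equality in all genera is then Teleman's theorem \cite{T}. It also follows from what we have proved. Suppose that the two theories first differ in genus $h$, and define $\cK$ as in Section~\ref{sec:mid}. For each simple idempotent $e_i$, let $R_i$ be given by Proposition~\ref{prop:split}. By Proposition~\ref{prop:same} and (\ref{eq:one}), $\cK$ contains $K[[z]]R_ie_i$. These lines span $V_K[[z]]$, which contradicts Lemma~\ref{lem:notin}.
\eop

\noindent{\bf Remark}: Without a hypothesis on the quantum cohomology, a single genus may carry no information at all. If $c_1=0$ and $d\ge4$, all invariants of genus $g\ge2$ vanish for dimension reasons.

\appendix
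\section{Appendix: Fano manifolds with a faithful idempotent}

Let $M$ be a Fano manifold without odd cohomology, and take $\omega=c_1$. Let $U$ be the small quantum multiplication by $c_1$, obtained by setting $t=0$ and $q^\beta=1$. The {\it quantum period} of $M$ is the entire function
\[
G(x)=1+\sum_{\beta\ne0}\langle\tau_{c_1(\beta)-2}(\pt)\rangle_{0,\beta}\,x^{c_1(\beta)} .
\]
The following condition is of the same kind as Property $\mathcal O$ in \cite{GGI}.

\begin{prop}\label{prop:Fano}
Suppose that $G$ has exponential type $T>0$, and that all eigenvalues of $U$ of modulus at least $T$ are simple. Then $M$ has a faithful simple idempotent.
\end{prop}
\pf Consider the series in $\cO$ in which each monomial in the non-divisor variables occurs for only finitely many $\beta$. They form a subring closed under all $\partial_a$. By the dimension axiom it contains the coefficients of $\circ$ and of $S$. The substitution $q^\beta=e^{t(\beta)}$ embeds it in $\C[[t]]$. Faithfulness is a statement about linear equations, so it does not change when the coefficient field is extended. We may therefore test it over $\C[[t]]$.

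Each eigenvalue of $U$ of modulus at least $T$ gives a simple idempotent at $t=0$. It lifts to an idempotent $e_i\in V\otimes\C[[t]]$, whose projector $\Pi_i$ has entries in $\C[[t,z]]$. Let $s=S(-z)\pt$, and let $s_0$ be its value at $t=0$. Let $\cN_{i,0}\subset V\otimes\C(z)$ be the kernel of $\Pi_i|_{t=0}$.

Suppose that no $e_i$ is faithful. For each $i$, take a Pl\"ucker vector $\xi\ne0$ of the space $\cN$ attached to $e_i$, with entries in $\C[[t]][z]$. Then $\xi\wedge s=0$, and the contraction of $\xi$ with the covector $\eta(e_i,\Pi_i\,\cdot)$ is zero. The coefficient in $\xi$ of its smallest monomial in $t$, for a monomial order, is again decomposable. It satisfies the same two equations at $t=0$. So $s_0$ lies in the $\C((z^{-1}))$-span of $\cN_{i,0}$. Hence it lies in the span of $\mathcal B=\bigcap_i\cN_{i,0}$.

Let $E=c_1+\sum_a(1-\deg\gamma_a)t^a\gamma_a$ be the Euler field. In the notation of Lemma~\ref{lem:omega}, $\partial_E=\mathsf g+\ell$. So
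\[
\mathsf G+\ell-\nabla_E=z\partial_z+\deg-z^{-1}E\circ .
\]
This operator commutes with each $\Pi_i$ and multiplies $s$ by $d$. Thus $z^2\partial_z+z\deg-U$ preserves $\mathcal B\cap V[z]$. In a $\C[z]$-basis of this module, the coordinates $y$ of $s_0$ satisfy
\[
z^2\frac{dy}{dz}=(U_0+O(z))\,y .
\]
Here $U_0$ is the restriction of $U$ to a subspace killed by all $e_i|_{t=0}$. So the spectral radius of $U_0$ is less than $T$. Gronwall's inequality gives $|s_0(z)|\le Ce^{T'/|z|}$ near $z=0$, for some $C$ and some $T'<T$. By the string equation, $\eta(s_0,1)=G(-1/z)$. This contradicts the definition of $T$.
\eop

Let $M\subset\mathbb P^m$ be a smooth complete intersection of degrees $d_i$, of even dimension $d\ge4$ and of index $r=m+1-\sum d_i\ge2$. Put $c=\prod d_i^{d_i}$, and let $H$ be the hyperplane class. By \cite{Gi1} (see also \cite{P}),
\[
G(x)=\sum_{k\ge0}\frac{\prod_i(d_ik)!}{(k!)^{m+1}}\,x^{rk},
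\]
and the ambient cohomology is the subring $\C[H]/(H^{d+1}-cH^{d+1-r})$ of the small quantum ring. By Stirling's formula, $G$ has type $rc^{1/r}$. The operator $U=rH\circ$ preserves the primitive cohomology, since it is self-adjoint. It vanishes there, since it raises degrees by one modulo $r$. So the nonzero eigenvalues of $U$ are the $r$ numbers $rc^{1/r}\zeta$ with $\zeta^r=1$, and they are simple. Proposition~\ref{prop:Fano} applies, and Theorem~\ref{thm:main} holds for $M$.

\begin{thebibliography}{HMT}

\bibitem[DW]{DW} R. Dijkgraaf and E. Witten, {\it Mean field theory, topological field theory, and multi-matrix models}, Nucl. Phys. B 342 (1990), 486--522.

\bibitem[DZ]{DZ} B. Dubrovin and Y. Zhang, {\it Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants}, math.DG/0108160.

\bibitem[EX]{EX} T. Eguchi and C.-S. Xiong, {\it Quantum cohomology at higher genus: topological recursion relations and Virasoro conditions}, Adv. Theor. Math. Phys. 2 (1998), 219--229.

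\bibitem[GGI]{GGI} S. Galkin, V. Golyshev and H. Iritani, {\it Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures}, Duke Math. J. 165 (2016), 2005--2077.

\bibitem[Gi1]{Gi1} A. Givental, {\it Equivariant Gromov--Witten invariants}, Internat. Math. Res. Notices (1996), 613--663.

\bibitem[Gi2]{Gi2} A. Givental, {\it Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001), 551--568.

\bibitem[H]{H} J. Harer, {\it Stability of the homology of the mapping class groups of orientable surfaces}, Ann. of Math. 121 (1985), 215--249.

\bibitem[HMT]{HMT} C. Hertling, Yu. Manin and C. Teleman, {\it An update on semisimple quantum cohomology and $F$-manifolds}, Proc. Steklov Inst. Math. 264 (2009), 62--69.

\bibitem[JW]{JW} F. Janda and X. Wang, {\it Structures in topological recursion relations}, arXiv:2601.20673.

\bibitem[KM1]{KM1} M. Kontsevich and Yu. Manin, {\it Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. 164 (1994), 525--562.

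\bibitem[KM2]{KM2} M. Kontsevich and Yu. Manin, {\it Relations between the correlators of the topological sigma-model coupled to gravity}, Comm. Math. Phys. 196 (1998), 385--398.

\bibitem[L]{L} X. Liu, {\it Genus-2 Gromov--Witten invariants for manifolds with semisimple quantum cohomology}, Amer. J. Math. 129 (2007), 463--498.

\bibitem[LW]{LW} X. Liu and C. Wang, {\it An AI-generated proof of Virasoro conjecture for Gromov--Witten invariants}, arXiv:2612.22837.

\bibitem[Lo]{Lo} E. Looijenga, {\it Stable cohomology of the mapping class group with symplectic coefficients and of the universal Abel--Jacobi map}, J. Algebraic Geom. 5 (1996), 135--150.

\bibitem[Mi]{Mi} E. Miller, {\it The homology of the mapping class group}, J. Differential Geom. 24 (1986), 1--14.

\bibitem[P]{P} R. Pandharipande, {\it Rational curves on hypersurfaces (after A. Givental)}, Ast\'erisque 252 (1998), 307--340.

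\bibitem[PPZ]{PPZ} R. Pandharipande, A. Pixton and D. Zvonkine, {\it Relations on $\Mb_{g,n}$ via 3-spin structures}, J. Amer. Math. Soc. 28 (2015), 279--309.

\bibitem[T]{T} C. Teleman, {\it The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012), 525--588.

\end{thebibliography}
\end{document}
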